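\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\title[Reduction to a single highest weight]{On the reduction of cyclotomic
quiver Hecke algebras to a single highest weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\U}{\mathcal U}
\newcommand{\kk}{\Bbbk}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\renewcommand{\H}{\mathcal H}
\newcommand{\e}{\tilde e}
\newcommand{\f}{\tilde f}

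\begin{document}

\begin{abstract}
Let $\g$ be a symmetrizable Kac-Moody algebra with connected Dynkin diagram,
and fix one dominant integral weight $\Omega$ such that $V(\Omega)$ is infinite
dimensional. We prove that every cyclotomic quiver Hecke algebra
$R^\Lambda(\beta)$ attached to $\g$, whatever its highest weight $\Lambda$, is
graded Morita equivalent to a quotient of an idempotent truncation of some
$R^\Omega(\beta^\sharp)$. This holds over every commutative ring, and the
induced map on simple modules is given by an explicit rule in $B(\infty)$.
Hence the simple characters and the adjustment matrices for $\Omega$ determine
those for all highest weights. In particular, the Hecke algebra of type $B$ at
a root of unity $q$, with $-Q\in q^\Z$, is Morita equivalent to a subquotient
of a Hecke algebra of type $A$ with the same $q$. The proof rests on a
surjection from an opposite Demazure module of $V(\Omega)$ onto a Demazure
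module of $V(\Lambda)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and let $q\in F^\times$ have finite order $e\ge2$. We write
$\H_n(q)$ and $\H_n(Q,q)$ for the Hecke algebras of types $A$ and $B$. The
modular representation theory of $\H_n(Q,q)$ began with a reduction to type
$A$. Dipper and James \cite{DJ} showed that $\H_n(Q,q)$ is Morita equivalent to
$\bigoplus_a\H_a(q)\otimes\H_{n-a}(q)$ when $-Q\notin q^\Z$, and Dipper and
Mathas \cite{DM} generalized this to the Hecke algebras of $G(\ell,1,n)$. These
theorems leave the case in which all the cyclotomic parameters lie in one
$q$-orbit. That case is governed by an integrable module $V(\Lambda)$ of level
$\ell$ for $\g(A^{(1)}_{e-1})$, whereas type $A$ is governed by the basic
representation $V(\Lambda_0)$.

Two things are well understood in higher level. First, the simple modules are
labelled by the crystal $B(\Lambda)$ \cite{A2}. Ariki, Kreiman and Tsuchioka
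\cite{AKT} described the labels for type $B$ in terms of level one, by
comparing the two kinds of Demazure crystals in a basic
representation.\footnote{The first kind had been described in \cite{KLMW}. For
later work in arbitrary level, see \cite{J} and \cite{JL}.} Second, in
characteristic zero the simple characters are given by the dual canonical basis
\cite{A1}. Both results extend to the cyclotomic quiver Hecke algebras
$R^\Lambda(\beta)$ of Khovanov, Lauda and Rouquier: the first to all
symmetrizable types \cite{LV}, the second to symmetric types with geometric
parameters \cite{VV}, \cite{R2}. In positive characteristic the simple
characters are unknown, and they depend on the prime in a delicate way
\cite{Wi}. So the question of Dipper and James remains: does higher level
contain anything which cannot be found in level one?

The first aim of this paper is to show that it does not, and that this is a
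property of all Kac-Moody algebras of infinite type. By a {\bf subquotient} of
a graded algebra $A$ we mean a graded quotient of $\iota A\iota$, where $\iota$
is a homogeneous idempotent. Suppose that the Dynkin diagram is connected, and
fix any dominant integral weight $\Omega$ with $\dim V(\Omega)=\infty$. Our
main result, Theorem \ref{main}, says the following.
\begin{quote}
{\it For every dominant integral weight $\Lambda$ and every $\beta$, the
algebra $R^\Lambda(\beta)$ is graded Morita equivalent to a subquotient of
$R^\Omega(\beta^\sharp)$, for some $\beta^\sharp$.}
\end{quote}
The weight $\beta^\sharp$, the idempotent and the equivalence are the same for
all base rings and all choices of the parameters in the defining relations. So
is the resulting map $b\mapsto b^\sharp$ on labels of simple modules, which we
compute in Proposition \ref{labels}. It follows that the character of every
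simple module of the quiver Hecke algebra is obtained from that of a simple
$R^\Omega$-module by a linear map independent of the field, that every graded
adjustment matrix is a submatrix of one for $\Omega$, and that the analogue of
Ariki's theorem holds for all highest weights as soon as it holds for $\Omega$.
For Hecke algebras everything can be drawn with Young diagrams, and we find
that the algebra of $G(\ell,1,n)$ is Morita equivalent to a subquotient of
$\H_N(q)$ with $N\le8(e\ell n)^2$.

The second aim is to compare the two kinds of Demazure modules
$V_y(\Lambda)=U(\n^+)u_{y\Lambda}$ and $V^w(\Omega)=U(\n^-)u_{w\Omega}$ for
unrelated highest weights. We prove in Theorem \ref{Demazure} that, for
suitable and arbitrarily large $y$, there is $w$ such that $V^w(\Omega)$ maps
onto $V_y(\Lambda)$, with $f_i$ acting as $e_i$. The reason is that, seen from
a distant extremal vector, $V(\Omega)$ looks like a module of very large
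highest weight in half of the root directions. The main theorem is a
categorical form of this surjection.

Several ingredients have precedents. Truncation by the idempotent of a core
comes from the theory of RoCK blocks \cite{CK}, \cite{Ev}, and Muth, Nicewicz,
Speyer and Sutton \cite{MNSS} used it to obtain the simple imaginary
semicuspidal modules of affine type $A$ from level one. The functor which we
attach to $V_y(\Lambda)$ is modelled on the duality in the localized categories
of Kashiwara, Kim, Oh and Park \cite{KKOP}; see also \cite{Le} for a
categorification of extremal weight modules. Lemma \ref{classical} is the
classical limit of coherent states \cite{Si}, and Lemma \ref{string} is a form
of the comparison of valuations in \cite{FO}. The closest earlier reduction
theorems known to us are Erdmann's \cite{Er}, from general linear groups to
symmetric groups, and Maksimau's \cite{M}, which realizes the quiver Hecke
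algebra of type $A^{(1)}_{e-1}$ as a subquotient of that of type $A^{(1)}_e$.

We stress that ours is a reduction theorem. It does not compute the simple
characters for $\Omega$, and outside affine type $A$ our proof gives no bound
for $\beta^\sharp$.

\section{Preliminaries}

Let $\g=\n^-\oplus\mathfrak h\oplus\n^+$ be the complex Kac-Moody algebra of a
symmetrizable generalized Cartan matrix $(a_{ij})_{i,j\in I}$, with $I$ finite
\cite{Kc}. We denote its Weyl group by $W$, its invariant form by $(\ ,\ )$,
normalized so that $(\alpha_i,\alpha_i)\in2\Z_{>0}$, and put
$\mathsf Q_+=\sum_i\Z_{\ge0}\alpha_i$. Let $\omega:U(\n^-)\to U(\n^+)$ be the
isomorphism $f_i\mapsto e_i$. For a word $\bj=(j_1,\dots,j_n)$ in $I$ we write
$$
f_\bj=f_{j_n}\cdots f_{j_1},\qquad e_\bj=e_{j_n}\cdots e_{j_1}=\omega(f_\bj).
$$

Let $\Lambda$ be dominant integral. The irreducible module $V(\Lambda)$ has a
highest weight vector $u_\Lambda$ and a contravariant form with
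$\langle u_\Lambda,u_\Lambda\rangle=1$. Elements of $W$ will always come with a
reduced expression. For $y=s_{i_r}\cdots s_{i_1}$ we set
\begin{equation}\label{extremal}
m_k=(s_{i_{k-1}}\cdots s_{i_1}\Lambda)(h_{i_k}),\qquad
u_{y\Lambda}=f_{i_r}^{(m_r)}\cdots f_{i_1}^{(m_1)}u_\Lambda.
\end{equation}
This vector spans $V(\Lambda)_{y\Lambda}$ and has norm $1$. The {\bf Demazure
module} and the {\bf opposite Demazure module} are
$V_y(\Lambda)=U(\n^+)u_{y\Lambda}$ and $V^y(\Lambda)=U(\n^-)u_{y\Lambda}$. By
\cite[\S3.2]{K1},
\begin{equation}\label{span}
V_y(\Lambda)=\sum_{c_1,\dots,c_r\ge0}\C f_{i_r}^{c_r}\cdots f_{i_1}^{c_1}u_\Lambda.
\end{equation}

\begin{lemma}\label{kill}
Let $\xi\in W\Lambda$, and let $\alpha$ be a root with $(\xi,\alpha)\ge0$. Then
$\g_\alpha u_\xi=0$ and $\langle u_\xi,\g_{-\alpha}V(\Lambda)\rangle=0$.
\end{lemma}
\begin{proof}
It suffices to show that $\xi+\alpha$ is not a weight, and we may assume
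$\xi=\Lambda$. This is clear if $\alpha>0$. If $\alpha<0$ then
$(\Lambda,\alpha)=0$, so $f_iu_\Lambda=0$ for all $i$ in the support of $\alpha$.
\end{proof}

Let $\{G(b)\mid b\in B(\infty)\}$ be the canonical basis, specialized to a
basis of $U(\n^-)$. We specialize the canonical basis of $V(\Lambda)$ likewise.

\begin{thm}[{\cite[Proposition 4.1]{K1}, \cite[\S8.2]{K2}}]\label{based}
Let $\xi\in W\Lambda$. The nonzero vectors $G(b)u_\xi$, for $b\in B(\infty)$,
are pairwise distinct members of the canonical basis of $V(\Lambda)$. The same
holds for the vectors $\omega(G(b))u_\xi$.
\end{thm}

For $\xi=y\Lambda$, these two families are indexed by the Demazure crystals
$B^y(\Lambda)$ and $B_y(\Lambda)$ respectively.

We turn to quiver Hecke algebras \cite{KL1}, \cite{R1}, with the conventions of
\cite[\S3]{KK}. They depend on a commutative ring $\kk$ and on polynomials
$Q_{ij}(u,v)=Q_{ji}(v,u)\in\kk[u,v]$, for $i\ne j$, which are homogeneous in
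the usual sense and in which the coefficient of $u^{-a_{ij}}$ is invertible.
There is a universal choice. Its base ring $\mathcal O$ is a localization of a
polynomial ring over $\Z$, and every other choice arises from it by base
change.

For $\beta\in\mathsf Q_+$ of height $n$, the graded algebra $R(\beta)$ is
generated by $x_1,\dots,x_n$, $\psi_1,\dots,\psi_{n-1}$ and idempotents
$1_\bj$, where $\bj$ runs through the words of weight $\beta$. It has an
anti-involution $\tau$ fixing the generators, and an involution $\sigma$ which
reverses words and sends $x_k$ to $x_{n+1-k}$ and $\psi_k$ to $-\psi_{n-k}$.
The {\bf cyclotomic quiver Hecke algebra} $R^\Lambda(\beta)$ is the quotient by
the relations $x_1^{\Lambda(h_{j_1})}1_\bj=0$. Concatenation gives non-unital
homomorphisms
$$
R(\beta)\otimes R(\nu)\to R(\beta+\nu),\qquad
R^\Lambda(\beta)\otimes R(\nu)\to R^\Lambda(\beta+\nu),
$$
and $1_{\beta,\nu}$ denotes the image of the identity. The restriction functor
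$E_i=1_{\beta,\alpha_i}(-)$ from $R^\Lambda(\beta+\alpha_i)$-modules to
$R^\Lambda(\beta)$-modules has a left adjoint $F_i$.

\begin{thm}[{\cite[\S4, Theorem 6.2]{KK}}]\label{KK}
The algebra $R^\Lambda(\beta)$ is a finitely generated projective
$\kk$-module, and $E_i$, $F_i$ preserve finitely generated projective modules.
If $\kk$ is a field, the complexified Grothendieck group of projective
$R^\Lambda(\beta)$-modules, with the grading forgotten, is
$V(\Lambda)_{\Lambda-\beta}$. Here $[R^\Lambda(0)]=u_\Lambda$, and $E_i$, $F_i$
act as $e_i$, $f_i$.
\end{thm}

In the rest of this section $\kk$ is a field. Modules are finite dimensional
and graded, and we ignore grading shifts unless we say otherwise. By
adjunction, $\dim\Hom(P,P')=\langle[P],[P']\rangle$ for projective modules. An
$R^\Lambda(\beta)$-module $M$ defines a linear form $\chi_M$ on
$V(\Lambda)_{\Lambda-\beta}$ by $\chi_M([P])=\dim\Hom(P,M)$, which we extend
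by zero to $V(\Lambda)$. The forms $\chi_D$, for $D$ simple, are a basis of the
dual of this weight space. The {\bf character} of an $R(\beta)$-module $M$ is
the function $\bj\mapsto\dim1_\bj M$, and $\bj$ is a {\bf word of $M$} if
$1_\bj M\ne0$. In the cyclotomic case $\dim1_\bj M=\chi_M(f_\bj u_\Lambda)$.

We use the following facts from \cite[\S3.2]{KL1} and \cite{LV}; see
\cite{KOP} for general $Q_{ij}$. The simple $R(\beta)$-modules are absolutely
simple, they have a self-dual grading, and their characters are linearly
independent. They may be labelled $L(b)$, for $b\in B(\infty)$ of weight
$-\beta$, so that the star crystal structure has the following meaning. The
number $a=\epsilon_i^*(b)$ is the largest one such that a word of $L(b)$ begins
with $i^a$, and
\begin{equation}\label{strip}
1_{a\alpha_i,\beta-a\alpha_i}L(b)\simeq L(i^a)\boxtimes L((\e_i^*)^ab).
\end{equation}
Here $L(i^a)$ is the simple module of the nil Hecke algebra $R(a\alpha_i)$. In
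particular $L(b)$ is a quotient of the module induced from \eqref{strip}, so
each word of $L(b)$ is a shuffle of $i^a$ with a word of $L((\e_i^*)^ab)$. The
simple $R^\Lambda(\beta)$-modules are the $L(b)$ with
$b\in B(\Lambda)\subset B(\infty)$.

Let $\iota(i^a)\in R(a\alpha_i)$ be the standard homogeneous primitive
idempotent, which is defined over $\Z$. With the notation \eqref{extremal} and
$\gamma=\Lambda-y\Lambda$, we put
$$
\iota_y=\iota(i_1^{m_1})\otimes\cdots\otimes\iota(i_r^{m_r})\in R(\gamma),
\qquad C_y=R^\Lambda(\gamma)\iota_y.
$$
These definitions make sense over any base ring.

\begin{lemma}\label{matrix}
\begin{itemize}
\item[(1)] For a word $\bj$ of weight $\nu$, the projective module
$R^\Lambda(\gamma+\nu)(\iota_y\otimes1_\bj)$ has class $f_\bj u_{y\Lambda}$.
\item[(2)] $R^\Lambda(\gamma)$ is a matrix algebra, and $C_y$ is its simple
module.
\end{itemize}
\end{lemma}
\begin{proof}
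(1) holds because $R(a\alpha_i)$ is the sum of $a!$ copies of
$R(a\alpha_i)\iota(i^a)$. It gives
$\dim\End(C_y)=\langle u_{y\Lambda},u_{y\Lambda}\rangle=1$. As
$\dim V(\Lambda)_{y\Lambda}=1$, there is no other indecomposable projective
module, and (2) follows.
\end{proof}

\section{Weyl group action}

From now on the Dynkin diagram is connected, and $\Omega$ is a fixed dominant
integral weight with $\dim V(\Omega)=\infty$. Thus $W$ is infinite and
$\Omega(h_i)>0$ for some $i$. In this section we choose a direction in which
the orbit $W\Omega$ goes to infinity.

Write $I=\{1,\dots,d\}$ and $c=s_1\cdots s_d$. For $k\ge1$, let $\bar k\in I$
be congruent to $k$ modulo $d$. Put $w_k=s_{\bar1}\cdots s_{\bar k}$ and
$\beta_k=w_{k-1}\alpha_{\bar k}$, so that $\beta_{k+d}=c\beta_k$. A theorem of
Speyer \cite{Sp} says that in an infinite irreducible Coxeter group all the
expressions $s_{\bar1}\cdots s_{\bar k}$ are reduced. Hence all the $\beta_k$
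are positive roots.

\begin{lemma}\label{direction}
There are weights $\xi_K\in W\Omega$, positive numbers $t_K\to\infty$, and a
real linear form $\theta\ne0$ on the root lattice such that
$$
\lim_{K\to\infty}(\xi_K,\alpha)/t_K=\theta(\alpha)\ \text{ for all $\alpha$},
\qquad\theta(\beta_k)\ge0\ \text{ for all $k\ge1$}.
$$
\end{lemma}
\begin{proof}
Suppose that $w\ne1$ fixes the linear form $(\Omega,-)$ on the root lattice,
and take $i$ with $w^{-1}\alpha_i<0$. Then
$(\Omega,\alpha_i)=(\Omega,w^{-1}\alpha_i)\le0$, so $\Omega(h_i)=0$ and $s_iw$
fixes the form too. By induction, $w$ lies in the proper parabolic subgroup
generated by the $s_i$ with $\Omega(h_i)=0$. No positive power of $c$ lies in
this subgroup, by Speyer's theorem. Hence the integral linear forms
$(c^{-K}\Omega,-)$, for $K\ge1$, are pairwise distinct.

Put $\xi_K=c^{-K}\Omega$ and $t_K=\max_i|(\xi_K,\alpha_i)|$. Then
$t_K\to\infty$, and along a subsequence $(\xi_K,-)/t_K$ converges to some
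$\theta\ne0$. Finally $(\xi_K,\beta_k)=(\Omega,\beta_{k+dK})\ge0$.
\end{proof}

\begin{prop}\label{word}
For every $n$ there is a reduced expression $y=s_{i_r}\cdots s_{i_1}$ such that
\begin{itemize}
\item[(i)] every word of length $n$ is a subsequence of $(i_1,\dots,i_r)$,
\item[(ii)] $\theta(\alpha)>0$ for every positive root $\alpha$ with
$y^{-1}\alpha<0$.
\end{itemize}
\end{prop}
\begin{proof}
Let $k_1<k_2<\cdots$ be the indices $k$ with $\theta(\beta_k)>0$, and put
$j_p=\overline{k_p}$. We first show that each element of $I$ occurs infinitely
often among the $j_p$. Let $i=\bar k$. Summing
$w_l\alpha_i-w_{l-1}\alpha_i=-a_{\bar li}\beta_l$ over $k\le l<k+d$, we get
$$
\beta_k+\beta_{k+d}=\sum_{k<l<k+d}|a_{\bar li}|\,\beta_l.
$$
Suppose that $\theta(\beta_k)=0$ for all large $k$ with $\bar k=i$. Since all
$\theta(\beta_l)\ge0$, the same then holds for each neighbour of $i$, and so
for every vertex. But $\beta_{Kd+1},\dots,\beta_{Kd+d}$ is a basis of the root
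lattice for each $K$. This contradicts $\theta\ne0$.

Put $y_p=s_{j_1}\cdots s_{j_p}$. If $\theta(\beta_k)=0$ then
$\theta\circ w_k=\theta\circ w_{k-1}$. Hence
$\theta\circ w_{k_p-1}=\theta\circ y_{p-1}$ by induction on $p$, and
$$
\theta(y_{p-1}\alpha_{j_p})=\theta(\beta_{k_p})>0.
$$
Assume that the expression for $y_{p-1}$ is reduced and satisfies (ii). If
$y_{p-1}\alpha_{j_p}$ were negative, then $\alpha=-y_{p-1}\alpha_{j_p}$ would
violate (ii). So the expression for $y_p$ is reduced. The only new root to be
considered in (ii) is $y_{p-1}\alpha_{j_p}$, so $y_p$ satisfies (ii). For large
$p$ it also satisfies (i).
\end{proof}

\section{Demazure modules}

We keep $\xi_K$, $t_K$ and $\theta$, and write $u_K=u_{\xi_K}\in V(\Omega)$.
Define a linear form $\hat\theta$ on $\g'=[\g,\g]$ by letting it vanish on the
root spaces and setting $\hat\theta(h_i)=\lim\xi_K(h_i)/t_K$. By
\cite[Theorem 2.2]{Kc},
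\begin{equation}\label{bracket}
\hat\theta([Y,X])=(Y,X)\,\theta(\alpha)\qquad
(Y\in\g_\alpha,\ X\in\g_{-\alpha}).
\end{equation}

\begin{lemma}\label{classical}
For $Z_1,\dots,Z_k\in\g'$ we have
$$
\lim_{K\to\infty}t_K^{-k}\langle u_K,Z_1\cdots Z_ku_K\rangle
=\hat\theta(Z_1)\cdots\hat\theta(Z_k).
$$
\end{lemma}
\begin{proof}
We use induction on $k$. By the induction hypothesis, permuting the $Z_j$
changes $\langle u_K,Z_1\cdots Z_ku_K\rangle$ by $O(t_K^{k-1})$. We may assume
that each $Z_j$ is a root vector or lies in $\mathfrak h$. If they all lie in
$\mathfrak h$, the claim is clear. Suppose that $Z_j\in\g_\alpha$. By Lemma
\ref{kill} the matrix coefficient becomes zero when we move $Z_j$ to the right
end, if $(\xi_K,\alpha)\ge0$, or to the left end, if $(\xi_K,\alpha)\le0$. So
both sides are zero.
\end{proof}

Let $\mathfrak p$ be the sum of the $\g_{-\alpha}$ with $\alpha>0$ and
$\theta(\alpha)\le0$, and let $\n_\theta$ be the sum of the $\g_{-\alpha}$ with
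$\alpha>0$ and $\theta(\alpha)>0$. They are complementary subalgebras of
$\n^-$.

\begin{prop}\label{annihilator}
Let $0\ne\gamma\in\mathsf Q_+$. Then, for infinitely many $K$,
$$
\{z\in U(\n^-)_{-\gamma}\mid zu_K=0\}\subset U(\n^-)\mathfrak p.
$$
\end{prop}
\begin{proof}
By Theorem \ref{based}, the left hand side is spanned by a subset of a fixed
finite basis. Passing to a subsequence, we may assume that it does not depend
on $K$. We may also assume that the set
$$
\Phi=\{\alpha\text{ a positive root}\mid\gamma-\alpha\in\mathsf Q_+,\
(\xi_K,\alpha)>0\}
$$
does not depend on $K$. Then $\theta\ge0$ on $\Phi$. If $\alpha\notin\Phi$ is a
positive root with $\gamma-\alpha\in\mathsf Q_+$, then
$\g_{-\alpha}\subset\mathfrak p$, and $\g_{-\alpha}u_K=0$ by Lemma \ref{kill}.

Let $z\in U(\n^-)_{-\gamma}$ satisfy $zu_K=0$ for all $K$. We expand $z$ in a
PBW basis in which the roots with $\theta>0$ come first, the other roots of
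$\Phi$ next, and the remaining roots last. The monomials which involve a root
outside $\Phi$ kill $u_K$ and lie in $U(\n^-)\mathfrak p$, so we may discard
them. Then $z$ involves only roots of $\Phi$, and
$$
z=z_1+z_0,\qquad z_1\in U(\n_\theta),\qquad
z_0\in J=\sum_{\alpha>0,\ \theta(\alpha)=0}U(\n^-)\g_{-\alpha}.
$$
We have to show that $z_1=0$.

Let $\triangleleft$ be the right action of $U(\n^-)$ on $U(\g)$ given by
$Z\triangleleft X=[Z,X]$ for $X\in\n^-$. In Sweedler's notation,
$Zz=\sum z_{(1)}(Z\triangleleft z_{(2)})$. By Lemma \ref{kill} we have
$\langle u_K,\g_{-\alpha}V(\Omega)\rangle=0$ for $\alpha\in\Phi$. Hence, for
root vectors $Y_1,\dots,Y_k\in\n^+$,
$$
0=\langle u_K,Y_1\cdots Y_kzu_K\rangle
=\sum\langle u_K,(Y_1\triangleleft z_{(1)})\cdots
(Y_k\triangleleft z_{(k)})u_K\rangle.
$$
The elements $Y_j\triangleleft z_{(j)}$ lie in $\g'$ and do not depend on $K$.
Define $\phi_Y$ in the graded dual algebra $U(\n^-)^*$ by
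$\phi_Y(z')=\hat\theta(Y\triangleleft z')$. Dividing by $t_K^k$ and using Lemma
\ref{classical}, we obtain
\begin{equation}\label{vanish}
(\phi_{Y_1}\cdots\phi_{Y_k})(z)=0.
\end{equation}

By \eqref{bracket}, each $\phi_Y$ vanishes on $J$. As $J$ is a coideal,
products of the $\phi_Y$ vanish on $J$ too. So \eqref{vanish} holds with $z_1$
in place of $z$. On the other hand, \eqref{bracket} shows that the restrictions
of the $\phi_Y$ to $\n_\theta$ span its graded dual. Now $\n_\theta$ is the
space of primitive elements of $U(\n_\theta)$, so its graded dual is the space
of indecomposables of the connected graded algebra $U(\n_\theta)^*$. Therefore
the restrictions of the $\phi_Y$ generate $U(\n_\theta)^*$, and $z_1=0$.
\end{proof}

\begin{defn}
Let $\Lambda$ be dominant integral. A pair $(y,w)$ of elements of $W$ is
{\bf absorbing} for $\Lambda$ if there is a linear form $\Xi$ on $V(\Omega)$
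such that
$$
\langle u_\Lambda,\omega(z)u_{y\Lambda}\rangle=\Xi(zu_{w\Omega})
\quad\text{for all $z\in U(\n^-)_{y\Lambda-\Lambda}$}.
$$
\end{defn}

\begin{thm}\label{Demazure}
Let $\Lambda$ be dominant integral and $n\ge0$.
\begin{itemize}
\item[(1)] There is an absorbing pair $(y,w)$ such that $V_y(\Lambda)$ contains
$V(\Lambda)_{\Lambda-\beta}$ for all $\beta$ of height at most $n$.
\item[(2)] If $(y,w)$ is absorbing, then
$zu_{w\Omega}\mapsto\omega(z)u_{y\Lambda}$ is a well-defined surjection
$V^w(\Omega)\to V_y(\Lambda)$. It sends canonical basis elements to canonical
basis elements or zero, and identifies $B_y(\Lambda)$ with a subset of
$B^w(\Omega)$.
\end{itemize}
\end{thm}
\begin{proof}
(1) Take $y$ from Proposition \ref{word}. The assertion on weight spaces
follows from (i) and \eqref{span}. If $\alpha>0$ and $\theta(\alpha)\le0$, then
$y^{-1}\alpha>0$ by (ii), so $\g_\alpha u_{y\Lambda}=0$. Thus
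$\omega(\mathfrak p)u_{y\Lambda}=0$. Let $\gamma=\Lambda-y\Lambda$. If
$\gamma=0$, any $w$ will do. Otherwise choose $w$ with $w\Omega=\xi_K$, for $K$
as in Proposition \ref{annihilator}. For $z$ of weight $-\gamma$, the equality
$zu_{w\Omega}=0$ then implies $\omega(z)u_{y\Lambda}=0$, so $\Xi$ exists.

(2) Let $z$ be homogeneous with $\omega(z)u_{y\Lambda}\ne0$. As $V(\Lambda)$ is
irreducible, there is a homogeneous $z'$ with
$\langle u_\Lambda,\omega(z'z)u_{y\Lambda}\rangle\ne0$. Hence
$zu_{w\Omega}\ne0$, and the map is well defined. The rest follows from Theorem
\ref{based}.
\end{proof}

\section{Demazure algebras}

In this section $\kk$ is a field. We attach an algebra to each weight space of
$V^w(\Omega)$ and of $V_y(\Lambda)$, and show that both are quotients of
$R(\nu)$.

Let $w=s_{l_t}\cdots s_{l_1}$ and $\eta=\Omega-w\Omega$. We denote by
$n_1,\dots,n_t$ the exponents \eqref{extremal} for $w$ and $\Omega$, and by
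$\iota_w\in R(\eta)$ the corresponding idempotent. Note that
\begin{equation}\label{maximal}
R^\Omega(n_1\alpha_{l_1}+\cdots+n_{k-1}\alpha_{l_{k-1}}+(n_k+1)\alpha_{l_k})=0
\qquad(1\le k\le t),
\end{equation}
because the corresponding weight space of $V(\Omega)$ is zero. For
$\nu\in\mathsf Q_+$ put $\iota=\iota_w\otimes1\in R^\Omega(\eta+\nu)$, and
define an algebra homomorphism
$$
\pi_\nu:R(\nu)\longrightarrow\iota R^\Omega(\eta+\nu)\iota,\qquad
a\mapsto\iota_w\otimes a.
$$

\begin{prop}\label{lower}
$\pi_\nu$ is surjective.
\end{prop}
\begin{proof}
We use induction on $t$, the case $t=0$ being trivial. Write $i=l_t$, $m=n_t$
and $w'=s_iw$. By the induction hypothesis,
$$
A=(\iota_{w'}\otimes1)R^\Omega(\eta+\nu)(\iota_{w'}\otimes1)
$$
is a quotient of $R(m\alpha_i+\nu)$. By \eqref{maximal}, $1_\bj$ is zero in $A$
whenever $\bj$ begins with $i^{m+1}$.

Let $S\subset R(m\alpha_i+\nu)$ be the subalgebra generated by all the
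generators except $\psi_m$. By the basis theorem,
$R(m\alpha_i+\nu)=\sum_kS\psi_{d_k}S$. Here $d_k$ is the minimal double coset
representative which exchanges the positions $m-k+1,\dots,m$ with
$m+1,\dots,m+k$. The idempotent $p=1_{m\alpha_i,\nu}$ is central in $S$. If
both $\bj$ and $d_k\bj$ begin with $i^m$, then $\bj$ begins with $i^{m+k}$. So
$p\psi_{d_k}p$ is zero in $A$ for $k\ge1$, and $pAp$ is the image of
$R(m\alpha_i)\otimes R(\nu)$. It follows that $\iota R^\Omega(\eta+\nu)\iota$
is the image of $\iota_wR^\Omega(\eta)\iota_w\otimes R(\nu)$. The first factor
is $\kk\iota_w$ by Lemma \ref{matrix}(2).
\end{proof}

Next let $\gamma=\Lambda-y\Lambda=\beta+\nu$, with $\beta,\nu\in\mathsf Q_+$.
The space $P=1_{\beta,\nu}C_y$ is a module for $R^\Lambda(\beta)\otimes R(\nu)$.
So we have an algebra homomorphism
$$
\rho_\nu:R(\nu)\longrightarrow\End_{R^\Lambda(\beta)}(P).
$$
As an $R^\Lambda(\beta)$-module, $P$ is projective and
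\begin{equation}\label{P}
P=\bigoplus_\bj E_\bj C_y,\qquad
E_\bj C_y=E_{j_N}\cdots E_{j_1}C_y=\rho_\nu(\sigma(1_\bj))P,
\end{equation}
where $\bj=(j_1,\dots,j_N)$ runs through the words of weight $\nu$.

To study $\rho_\nu$ we use the Kac-Moody $2$-category $\U$ of \cite{R1} and
\cite{KL3}; the two definitions agree by \cite{B}. Its objects are the weights.
Its $1$-morphisms are direct sums of {\bf monomials}, that is, of products of
the $E_i$ and $F_i$. We take $2$-morphisms of all degrees together. The
following facts are all that we need.
\begin{itemize}
\item[(U1)] $\U$ acts on the categories of projective modules over the algebras
$R^\Lambda(\beta)$, with $E_i$ and $F_i$ acting as in section 2. The dots and
crossings on products of the $E_i$ act, up to scalars, by left multiplication
with the corresponding generators $x_k$ and $\psi_k$. See \cite{KK},
\cite[\S7]{CL} and \cite{R2}.
\item[(U2)] $E_i$ and $F_i$ are biadjoint in $\U$. We have
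$E_iF_j\one_\mu\simeq F_jE_i\one_\mu$ for $i\ne j$, and one of
$E_iF_i\one_\mu$, $F_iE_i\one_\mu$ is isomorphic to the direct sum of the other
and some copies of $\one_\mu$. See \cite{B}.
\item[(U3)] $\Hom_\U(E_\bi\one_\mu,E_\bj\one_\mu)$ is spanned by composites of
dots and crossings, multiplied by elements of $\End_\U(\one_\mu)$. See
\cite[\S3.2]{KL3}, and \cite[\S8]{BE} for general $Q_{ij}$.
\end{itemize}

\begin{defn}
A projective module $X$ of weight $\mu$ is {\bf full} if the evaluation map
$\Hom_\U(\one_\mu,H)\to\Hom(X,HX)$ is surjective for every monomial $H$ from
$\mu$ to $\mu$.
\end{defn}

If $X$ is full then, by adjunction, $\Hom_\U(H,H')\to\Hom(HX,H'X)$ is
surjective for all monomials $H$, $H'$ with source $\mu$ and a common target.

\begin{lemma}\label{full}
$C_y$ is full.
\end{lemma}
\begin{proof}
We first treat $X=R^\Lambda(0)$. Surjectivity is clear for $H=\one_\Lambda$.
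Any other monomial from $\Lambda$ to $\Lambda$ contains some $E_i$. If its
rightmost factor is an $E_i$ then $HX=0$. Otherwise (U2) moves its rightmost
$E_i$ one place to the right, up to direct summands which are shorter
monomials. Surjectivity passes to direct sums and to direct summands. So $X$ is
full, by induction on the length of $H$ and on the position of the rightmost
$E_i$.

Now write $C=C_y$. Let $T=F_{i_r}^{m_r}\cdots F_{i_1}^{m_1}\one_\Lambda$, and
let $T^\vee$ be its biadjoint. By Lemma \ref{matrix}(2) there are nonzero vector
spaces $Y$ and $Z$ with
$$
TX\simeq C\otimes Y,\qquad T^\vee C\simeq X\otimes Z,\qquad
TT^\vee C\simeq C\otimes Y\otimes Z.
$$
On $C$, the unit $\one\to TT^\vee$ of one adjunction is given by a tensor
$u\in Y\otimes Z$. The counit $TT^\vee\to\one$ of the other is given by a
nonzero linear form $u^*$ on $Y\otimes Z$. The tensor $u$ is nondegenerate,
because it induces the adjunction isomorphism
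$Z^*=\Hom(T^\vee C,X)\simeq\Hom(C,TX)=Y$. Hence there is $a\in\End(Y)$ with
$u^*((a\otimes1)u)=1$.

Let $\varphi:C\to HC$ be given. As $X$ is full, $\varphi\otimes a:TX\to HTX$ is
the value at $X$ of a $2$-morphism $\tilde\varphi:T\to HT$. Consider the
$2$-morphism
$$
\one\longrightarrow TT^\vee\xrightarrow{\ \tilde\varphi T^\vee\ }HTT^\vee
\longrightarrow H.
$$
At $C$ the middle arrow is $\varphi\otimes a\otimes1$, so the composite is
$u^*((a\otimes1)u)\,\varphi=\varphi$.
\end{proof}

\begin{prop}\label{upper}
\begin{itemize}
\item[(1)] $\rho_\nu$ is surjective.
\item[(2)] If $V(\Lambda)_{\Lambda-\beta}\subset V_y(\Lambda)$, then $P$ is a
projective generator for $R^\Lambda(\beta)$.
\end{itemize}
\end{prop}
\begin{proof}
(1) By Lemma \ref{full}, every homomorphism $E_\bi C_y\to E_\bj C_y$ comes from
$\U$. Elements of $\End_\U(\one_{y\Lambda})$ act on $C_y$ by scalars. Now apply
(U3), (U1) and \eqref{P}.

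(2) The classes $[E_\bj C_y]=e_\bj u_{y\Lambda}$ span
$V(\Lambda)_{\Lambda-\beta}$. If $D$ is simple then $\chi_D$ is nonzero on one
of them, so $\Hom(P,D)\ne0$.
\end{proof}

\section{Reduction Theorem}

Let $(y,w)$ be absorbing for $\Lambda$, and suppose that
$0\ne V(\Lambda)_{\Lambda-\beta}\subset V_y(\Lambda)$. We keep the notation
$\gamma=\Lambda-y\Lambda$ and $\eta=\Omega-w\Omega$. Then $\nu=\gamma-\beta$
lies in $\mathsf Q_+$, and we put
$$
\beta^\sharp=\eta+\nu.
$$
The idempotent $\iota$, the module $P$ and the maps $\pi_\nu$, $\rho_\nu$ are
defined over any base ring.

\begin{prop}\label{reduction}
Over any commutative ring $\kk$, the module $P$ is a graded projective
generator for $R^\Lambda(\beta)$, and there is a surjective homomorphism of
graded algebras
$$
\iota R^\Omega(\beta^\sharp)\iota\longrightarrow\End_{R^\Lambda(\beta)}(P),
\qquad\pi_\nu(a)\mapsto\rho_\nu(\sigma(a)).
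$$
\end{prop}
\begin{proof}
Suppose first that $\kk$ is a field. By Propositions \ref{lower} and
\ref{upper}, we only have to prove
\begin{equation}\label{kernels}
\ker\pi_\nu\subset\ker(\rho_\nu\circ\sigma).
\end{equation}
Let $C^\sigma$ be the simple $R(\gamma)$-module obtained by twisting $C_y$ with
$\sigma$. By \eqref{P} for $\beta=0$, its character is
$$
\bj\mapsto\langle u_\Lambda,e_\bj u_{y\Lambda}\rangle=\Xi(f_\bj u_{w\Omega}).
$$
Let $D$ be a simple $R^\Omega(\eta+\gamma)$-module. As $\pi_\gamma$ is
surjective, $(\iota_w\otimes1)D$ is zero or a simple $R(\gamma)$-module. Its
character is $\bj\mapsto\chi_D(f_\bj u_{w\Omega})$, by Lemma \ref{matrix}(1).
The restriction of $\Xi$ to $V(\Omega)_{w\Omega-\gamma}$ is a linear
combination of the $\chi_D$. Since simple characters are linearly independent,
we conclude that $C^\sigma\simeq(\iota_w\otimes1)D$ for some $D$. In
particular $\ker\pi_\gamma$ annihilates $C^\sigma$.

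Let $a\in\ker\pi_\nu$. Applying
$R^\Omega(\eta+\nu)\otimes R(\beta)\to R^\Omega(\eta+\gamma)$ to
$(\iota_w\otimes a)\otimes1=0$, we see that $a\otimes1\in\ker\pi_\gamma$. So
$\sigma(a\otimes1)=1\otimes\sigma(a)$ annihilates $C_y$, which means
$\rho_\nu(\sigma(a))=0$. This proves \eqref{kernels}.

Next let $\kk=\mathcal O$. By Theorem \ref{KK}, $P$ is a finitely generated
projective $R^\Lambda(\beta)$-module. Hence its endomorphism algebra is a
finitely generated projective $\mathcal O$-module whose formation commutes with
base change, and the same is true of $\iota R^\Omega(\beta^\sharp)\iota$.
Consider the cokernels of $\pi_\nu$ and $\rho_\nu$, and the quotient of
$R^\Lambda(\beta)$ by the trace ideal of $P$. These are finitely generated
$\mathcal O$-modules which vanish over every residue field, so they are zero.
The inclusion \eqref{kernels} holds over the fraction field of $\mathcal O$. It
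therefore holds over $\mathcal O$, as the target of $\rho_\nu$ is torsion free.
This proves the proposition over $\mathcal O$, and the general case follows by
base change.
\end{proof}

The main theorem is now immediate.

\begin{thm}\label{main}
Let $\g$ be a symmetrizable Kac-Moody algebra with connected Dynkin diagram,
and let $\Omega$ be a dominant integral weight with $\dim V(\Omega)=\infty$.
For every dominant integral weight $\Lambda$ and every $\beta\in\mathsf Q_+$,
there is $\beta^\sharp\in\mathsf Q_+$ with the following property. For every
commutative ring $\kk$ and every choice of the polynomials $Q_{ij}$, the
algebra $R^\Lambda(\beta)$ is graded Morita equivalent to a subquotient of
$R^\Omega(\beta^\sharp)$.
\end{thm}
\begin{proof}
If $V(\Lambda)_{\Lambda-\beta}=0$ then $R^\Lambda(\beta)=0$. Otherwise choose
$(y,w)$ by Theorem \ref{Demazure}(1) and apply Proposition \ref{reduction}. The
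algebra $\End_{R^\Lambda(\beta)}(P)$ is graded Morita equivalent to the
opposite algebra of $R^\Lambda(\beta)$, which $\tau$ identifies with
$R^\Lambda(\beta)$.
\end{proof}

The hypothesis on $\Omega$ cannot be weakened. If $\dim V(\Omega)<\infty$, only
finitely many of the algebras $R^\Omega(\beta)$ are nonzero, whereas the
algebras $R^{m\Lambda_i}(\alpha_i)=\kk[x]/(x^m)$ have unbounded rank. Note also
that over a field every finite dimensional graded quotient of $R(\beta)$ is a
quotient of some $R^\Lambda(\beta)$. So the theorem applies to these as well.

We now describe the effect on simple modules. Let $\kk$ be a field. For an
$R^\Lambda(\beta)$-module $M$, regarded as a right module through $\tau$, let
$\Theta(M)$ be $M\otimes_{R^\Lambda(\beta)}P$ with $R(\nu)$ acting through
$\rho_\nu\circ\sigma$. The functor $\Theta$ is exact, and it sends
non-isomorphic simple modules to non-isomorphic simple modules. Since simple
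modules are self-dual with respect to $\tau$, \eqref{P} gives
\begin{equation}\label{theta}
\dim1_\bj\Theta(M)=\chi_M(e_\bj u_{y\Lambda}).
\end{equation}

\begin{defn}
For $b\in B(\Lambda)$ of weight $\Lambda-\beta$, we denote by
$b^\sharp\in B(\Omega)$ the unique element with
$\iota L(b^\sharp)\simeq\Theta(L(b))$.
\end{defn}

It exists by Proposition \ref{reduction}. Comparing characters, we obtain
\begin{equation}\label{characters}
\chi_{L(b)}(\omega(z)u_{y\Lambda})=\chi_{L(b^\sharp)}(zu_{w\Omega})
\qquad(z\in U(\n^-)).
\end{equation}

Let $\bi=(i_1,\dots,i_r)$ be any word. For $\mathbf c\in\Z_{\ge0}^r$, write
$\bi^{\mathbf c}$ for the word $i_1^{c_1}\cdots i_r^{c_r}$. We write
$\mathbf a\prec\mathbf c$ if $a_k<c_k$ at the last place $k$ where they differ.
The {\bf string} $\mathbf a$ of $b\in B(\infty)$ along $\bi$ is defined by
$$
b_0=b,\qquad a_k=\epsilon^*_{i_k}(b_{k-1}),\qquad
b_k=(\e^*_{i_k})^{a_k}b_{k-1}.
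$$
We denote the highest weight element of $B(\infty)$ by $u_\infty$.

\begin{lemma}\label{string}
Suppose that $\bi^{\mathbf c}$ is a word of $L(b)$. Then $\bi^{\mathbf a}$ is a
word of $L(b)$, and $\mathbf a\preceq\mathbf c$.
\end{lemma}
\begin{proof}
We use induction on $r$. The word $\bi^{\mathbf c}$ is a shuffle of
$i_1^{a_1}$ with a word of $L(b_1)$. The latter has the form
$\bi^{\mathbf c'}$, with $c'_k\le c_k$ for all $k$, and $c'_1=0$ because
$\epsilon^*_{i_1}(b_1)=0$. By induction, $i_2^{a_2}\cdots i_r^{a_r}$ is a word
of $L(b_1)$ and
$$
(a_2,\dots,a_r)\preceq(c'_2,\dots,c'_r)\preceq(c_2,\dots,c_r).
$$
So $\bi^{\mathbf a}$ is a word of $L(b)$, by \eqref{strip}. If both
inequalities are equalities then $a_1=c_1$, as the two words have the same
length.
\end{proof}

\begin{prop}\label{labels}
Let $y=s_{i_r}\cdots s_{i_1}$ and $w=s_{l_t}\cdots s_{l_1}$ have exponents
$m_k$ and $n_k$ as above, and let $\mathbf a$ be the string of $b$ along
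$(i_1,\dots,i_r)$. Then
$$
b^\sharp=(\f^*_{l_1})^{n_1}\cdots(\f^*_{l_t})^{n_t}\,
(\f^*_{i_r})^{m_r-a_r}\cdots(\f^*_{i_1})^{m_1-a_1}u_\infty,
$$
and these exponents form the string of $b^\sharp$ along
$(l_1,\dots,l_t,i_r,\dots,i_1)$. In particular $b^\sharp$ depends neither on
the field nor on the $Q_{ij}$.
\end{prop}
\begin{proof}
Some word of $L(b^\sharp)$ begins with $l_1^{n_1}\cdots l_t^{n_t}$. By
\eqref{maximal} and \eqref{strip}, the string of $b^\sharp$ along
$(l_1,\dots,l_t)$ is $(n_1,\dots,n_t)$, and the simple module which remains is
$\iota L(b^\sharp)=\Theta(L(b))$. We have to find the string of this module
along $(i_r,\dots,i_1)$.

Let $v_k$ be the extremal vector \eqref{extremal} for $s_{i_k}\cdots s_{i_1}$,
and put $V_k=U(\n^+)v_k$. Suppose that a simple module $L$ has character
proportional to $\bj\mapsto\chi(e_\bj v_k)$, where $\chi$ is a linear form on
$V(\Lambda)$. Write $i=i_k$ and $m=m_k$. The commutation relations give
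$$
e_\bj f_i^cv_{k-1}\in f_i^ce_\bj v_{k-1}+\sum_{c'<c}f_i^{c'}V_{k-1}.
$$
Moreover $e_i^{m+1}v_k=0$, and $e_i^{m-c}v_k$ is a nonzero multiple of
$f_i^cv_{k-1}$ for $0\le c\le m$. Let $c$ be minimal such that
$\chi\circ f_i^c$ is nonzero on $V_{k-1}$. Since $\chi$ is nonzero on $V_k$, we
have $c\le m$. The above formulas show that no word of $L$ begins with
$i^{m-c+1}$, and that the character of $L$ on the words $i^{m-c}\bj$ is
proportional to the nonzero function
$\bj\mapsto(\chi\circ f_i^c)(e_\bj v_{k-1})$. So $\epsilon_i^*$ takes the value
$m-c$ on the label of $L$. By \eqref{strip}, the simple module which remains
satisfies the same hypothesis with $k-1$ and $\chi\circ f_i^c$ in place of $k$
and $\chi$.

By \eqref{theta} we may start with $k=r$, $L=\Theta(L(b))$ and
$\chi=\chi_{L(b)}$. We obtain the string $(m_r-c_r,\dots,m_1-c_1)$ and end at
the trivial module. By \eqref{span}, $\mathbf c=(c_1,\dots,c_r)$ is the
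smallest sequence for $\preceq$ with
$\chi_{L(b)}(f_{i_r}^{c_r}\cdots f_{i_1}^{c_1}u_\Lambda)\ne0$. This says that
$\mathbf c$ is the smallest sequence such that $\bi^{\mathbf c}$ is a word of
$L(b)$. Hence $\mathbf c=\mathbf a$ by Lemma \ref{string}.
\end{proof}

Let $\kk$ be a discrete valuation ring with fraction field $\mathbb K$ and
residue field $\mathbb F$. The {\bf adjustment matrix} has entries
$A_{bb'}(v)$, the graded multiplicity of $L_{\mathbb F}(b')$ in the reduction
of a graded lattice in $L_{\mathbb K}(b)$. Here simple modules have their
self-dual gradings, so $A_{bb'}(v)=A_{bb'}(v^{-1})$. This covers both reduction
modulo a prime and specialization of the $Q_{ij}$.

Given a field and the $Q_{ij}$, we say that {\bf Ariki's theorem holds for
$\Lambda$} if the forms $\chi_{L(b)}$, for $b\in B(\Lambda)$, make up the basis
dual to the canonical basis of $V(\Lambda)$.

\begin{cor}\label{consequences}
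Let $b,b'\in B(\Lambda)$ have weight $\Lambda-\beta$.
\begin{itemize}
\item[(1)] There are rational numbers $c_{\bi\bj}$, independent of $b$, of the
field and of the $Q_{ij}$, such that
$$
\dim1_\bi L(b)=\sum_\bj c_{\bi\bj}\dim(\iota_w\otimes1_\bj)L(b^\sharp)
$$
for all words $\bi$ of weight $\beta$.
\item[(2)] $A_{bb'}(v)=A_{b^\sharp b'^\sharp}(v)$.
\item[(3)] If Ariki's theorem holds for $\Omega$, then it holds for every
dominant integral weight.
\end{itemize}
\end{cor}
\begin{proof}
(1) Write $f_\bi u_\Lambda=\sum_\bj c_{\bi\bj}e_\bj u_{y\Lambda}$ and use
\eqref{characters}.

(2) Take graded lattices $M\subset L_{\mathbb K}(b)$ and
$M^\sharp\subset L_{\mathbb K}(b^\sharp)$. Up to a shift, $\Theta(M)$ and
$\iota M^\sharp$ are lattices in the same $R(\nu)$-module. So their reductions
have the same graded composition factors, up to that shift. Both $\Theta$ and
multiplication by $\iota$ are exact and commute with reduction. Each sends a
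simple module to a simple module or zero, and keeps the surviving ones
distinct. Counting the factor
$\Theta(L_{\mathbb F}(b'))\simeq\iota L_{\mathbb F}(b'^\sharp)$, we get the
desired equality up to a power of $v$. As both sides are invariant under
$v\mapsto v^{-1}$, they are equal.

(3) Let $z$ run through the canonical basis of $U(\n^-)_{-\nu}$ in
\eqref{characters}. By the hypothesis and Theorem \ref{based}, the right hand
side is $1$ for at most one $z$ and is $0$ for the others. The nonzero vectors
$\omega(z)u_{y\Lambda}$ form the whole canonical basis of
$V(\Lambda)_{\Lambda-\beta}$. So the nonzero form $\chi_{L(b)}$ belongs to the
dual basis. By Theorem \ref{Demazure}(1), this applies to all $\Lambda$ and
$\beta$.
\end{proof}

\section{Hecke algebras}

Let $\g=\g(A^{(1)}_{e-1})$, $I=\Z/e\Z$ and $\Omega=\Lambda_0$. We construct an
absorbing pair explicitly. Fix $n\ge1$ and
$$
\Lambda=\Lambda_{z_1}+\cdots+\Lambda_{z_\ell},\qquad0\le z_k<e.
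$$

A partition is identified with its set of nodes $(a,b)\in\Z_{\ge0}^2$, where
$a$ is the row and $b$ is the column. For charge $z$, the residue of $(a,b)$ is
$z-a+b$ modulo $e$. The Fock space of charge $z$ has the partitions as an
orthonormal basis. The operator $f_i$ adds a node of residue $i$ in all
possible ways, $e_i$ is its adjoint, and the empty partition generates
$V(\Lambda_z)$. We realize $V(\Lambda)$ in the tensor product of the Fock
spaces of charges $z_1,\dots,z_\ell$.

For $t\ge0$, consider the partition
$$
\Delta(t)=\{(a,b)\mid(e-1)a+b<t\}.
$$
For charge $z$, it has no removable node of residue $z+t$, and its addable
nodes of that residue are the nodes of $\Delta(t+1)\setminus\Delta(t)$. Hence,
for the reduced expression
$$
y=s_{en-1}\cdots s_1s_0,
$$
we have
$$
u_{y\Lambda}=\Delta(t_1)\otimes\cdots\otimes\Delta(t_\ell),\qquad t_k=en-z_k.
$$
By \eqref{span}, $V_y(\Lambda)$ contains $V(\Lambda)_{\Lambda-\beta}$ for all
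$\beta$ of height $n$. In the same way, if $M=2e\ell n+1$ and
$w=s_{1-M}\cdots s_{-1}s_0$, then $u_{w\Lambda_0}$ is the $e$-core
$$
\kappa=\{(a,b)\mid a+(e-1)b<M\}.
$$

\begin{prop}\label{teeth}
The pair $(y,w)$ is absorbing for $\Lambda$, and the height of
$(\Lambda_0-w\Lambda_0)+(\Lambda-y\Lambda)$ is at most $8(e\ell n)^2$.
\end{prop}
\begin{proof}
For $1\le k\le\ell$, define a node $(a_k,b_k)$ by
$$
b_k=2nk-1,\qquad a_k+(e-1)b_k=M+t_k-1.
$$
The reflection $(a,b)\mapsto(a_k-b,\,b_k-a)$ maps $\Delta(t_k)$ onto
$$
T_k=\{(a,b)\in\Z^2\mid a\le a_k,\ b\le b_k,\ a+(e-1)b\ge M\}.
$$
It reverses the componentwise order. It also preserves residues, if we use
charge $z_k$ for $\Delta(t_k)$ and charge $0$ for $T_k$. Indeed, a node with
$(e-1)a+b=t$ has residue $z_k+t$, and its image has residue
$-(M+t_k-1-t)\equiv z_k+t$.

As $t_k\le en\le2n(e-1)$, the set $T_k$ lies in the columns
$2n(k-1),\dots,2nk-1$ and in the $2n(e-1)$ consecutive rows which begin with
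row $M-(e-1)b_k\ge0$. So $T_k$ consists of nodes, and $T_{k+1}$ lies strictly
above and strictly to the right of $T_k$. Let $\Pi$ be the union of $\kappa$
and the rectangles $[0,a_k]\times[0,b_k]$. It is a partition, and
$\Pi\setminus\kappa$ is the disjoint union of the mutually incomparable sets
$T_k$.

Thus the ways of removing all the nodes of
$(\Delta(t_1),\dots,\Delta(t_\ell))$ one at a time correspond to the ways of
building $\Pi$ from $\kappa$ one node at a time, with the same sequence of
residues. This means
$$
\langle u_\Lambda,e_\bj u_{y\Lambda}\rangle=\langle\Pi,f_\bj\kappa\rangle
$$
for all $\bj$, so we may take $\Xi=\langle\Pi,-\rangle$.

The height in question is $|\Pi|$. Put $x=e\ell n\ge2$. Every node of $\Pi$
satisfies $a+b<M+en\le3x+1$, so $|\Pi|\le(3x+1)(3x+2)/2\le8x^2$.
\end{proof}

Let $\H_n^\Lambda(q)$ be the Hecke algebra of $G(\ell,1,n)$ over $F$ with
cyclotomic relation $\prod_k(T_0-q^{z_k})=0$. By \cite{BK1}, it is isomorphic
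to the direct sum of the $R^\Lambda(\beta)$ with $\beta$ of height $n$, for a
choice of the $Q_{ij}$ which does not depend on $\Lambda$ or $n$. This gives it
a grading. We have $\H_n(q)=\H_n^{\Lambda_0}(q)$ and
$\H_n(-q^m,q)\simeq\H_n^{\Lambda_0+\Lambda_m}(q)$.

\begin{thm}\label{Hecke}
There is $N\le8(e\ell n)^2$, depending only on $e$, $\Lambda$ and $n$, with the
following property. For every field $F$ and every $q\in F^\times$ of order $e$,
the algebra $\H_n^\Lambda(q)$ is graded Morita equivalent to a subquotient of
$\H_N(q)$.
\end{thm}
\begin{proof}
Apply Proposition \ref{reduction} to the pair $(y,w)$ of Proposition
\ref{teeth} and to all $\beta$ of height $n$ with $R^\Lambda(\beta)\ne0$. The
weights $\beta^\sharp$ are pairwise distinct, and they all have height
$N=|\Pi|-n$. So we may take the direct sum.
\end{proof}

The isomorphism of \cite{BK1} also covers degenerate cyclotomic Hecke algebras
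with parameters in the prime field, in characteristic $p=e$. Each of these is
therefore graded Morita equivalent to a subquotient of the group algebra of a
symmetric group.

The graded decomposition matrix of $\H_n^\Lambda(q)$ is the product of the
known matrix in characteristic zero and an adjustment matrix \cite[\S5]{BK2}.
By Corollary \ref{consequences}(2), this adjustment matrix is a submatrix of
that of $\H_N(q)$, in the rows and columns given by Proposition \ref{labels}.

\begin{Ex}
Let $e=2$, $\Lambda=\Lambda_0+\Lambda_1$ and $\beta=\alpha_0+\alpha_1$. Here a
shorter pair suffices. Take $y=s_0s_1s_0$ and $w=s_1s_0s_1s_0$. Then
$u_{y\Lambda}=(3,2,1)\otimes(2,1)$, $\kappa=(4,3,2,1)$ and $\Pi=(5,5,5,2,2)$.
In the diagram, the nodes of $\kappa$ are crosses and the other nodes of $\Pi$
show their residues.
$$
\begin{array}{ccccc}
\times&\times&\times&\times&0\\
\times&\times&\times&0&1\\
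\times&\times&0&1&0\\
\times&0&&&\\
0&1&&&
\end{array}
$$
We have $(m_1,m_2,m_3)=(1,3,5)$ and $(n_1,\dots,n_4)=(1,2,3,4)$. The two simple
$R^\Lambda(\beta)$-modules have strings $(1,1,0)$ and $(0,1,1)$ along
$(0,1,0)$. They correspond to the simple $\H_{17}(-1)$-modules whose strings
along $(0,1,0,1,0,1,0)$ are
$$
(1,2,3,4,5,2,0)\quad\text{and}\quad(1,2,3,4,4,2,1).
$$
\end{Ex}

\end{document}
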